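# Exact Critical Behavior of Holographic Mutual Information in the R-Charged Plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behavior of holographic mutual information on the whole stability boundary of the $\mathcal N=4$ plasma with three R-charge chemical potentials. No expansion in the size of the regions is made. When the largest chemical potential is unique, the entanglement entropy of every bounded region has exponent exactly $1/2$. For two strips of any widths in the connected phase, the mutual information has exponent $1/2$ at all separations except at most one. The exceptional separation exists for wide strips, even in the one-charge model, and there the slope stays finite. We also prove a lower bound on the singular amplitude, which shows that the disentangling distance has exponent $1/2$ without exception. When the two largest chemical potentials coincide, the square-root singularity is absent for all regions.

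## 1 Introduction and Results

Holography turns questions about entanglement in strongly coupled field theories into questions about minimal surfaces [1]. The entanglement entropy $S(A)$ obtained in this way depends on a cutoff, but the mutual information $I(A:B)=S(A)+S(B)-S(A\cup B)$ of separated regions does not [2, 3]. This makes $I$ a natural probe of phase structure.

The $\mathcal N=4$ plasma at finite R-charge density is a solvable setting in which to test this idea. Its dual is the STU black brane [4], which loses local thermodynamic stability on a surface in the space of the ratios $\mu_i/T$ [5–8]. At generic points of this surface the thermodynamic exponents are $(\frac12,\frac12,\frac12,2)$ [7].

Earlier work on entanglement near this surface has concentrated on the one-charge solution, the 1RCBH. Wu [9] found numerically that the strip entropy has a divergent slope at the critical point, and that it shows no sign of the instability for two equal charges. Ebrahim and Nafisi [10] recovered the thermodynamic exponents from the mutual information of two equal strips, using expansions at low and intermediate temperature. Other measures were treated numerically in [11] and in thermal limits in [12]. The mutual information was computed numerically at general $\mu/T$ in [13].

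It has also been argued, in other models, that geometric measures inherit the exponent of the metric perturbation [14]; see [15] for limitations of such probes. That argument fixes the exponent only if the coefficient of the singular term is nonzero. For mutual information this coefficient is a difference of several terms, and it can vanish.

In this paper we control the coefficient at all scales and for all three chemical potentials. The stability boundary consists of *sheets*, where the largest $|\mu_i|$ is unique, and *edges*, where it is not. The 1RCBH critical point lies on a sheet. Let $t=T/T_c(\mu)-1$, keep the boundary regions fixed, and let $\epsilon\simeq\text{const}\cdot\sqrt t$ be the parameter defined in (2.8). A subscript $c$ denotes the critical value. Our results are the following.

**(i)** On a sheet, every bounded region and every strip obeys
$$S(A)=S_c(A)+g_A\,\epsilon+o(\epsilon),\qquad g_A>0 . \tag{1.1}$$

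**(ii)** Take two parallel strips of widths $l_1,l_2$ and separation $x$, and let $x_d$ be the disentangling distance, beyond which $I=0$. On a sheet, for $x<x_d$, the mutual information is a convergent series in $\sqrt t$,
$$I=I_c-\mathcal A\,\epsilon+O(t). \tag{1.2}$$
The amplitude $\mathcal A$ is strictly increasing in $x$, so it vanishes for at most one separation. It has no zero for narrow strips. For wide strips it has exactly one zero $x_0$, and $0<x_0<x_d$.

**(iii)** On a sheet, for all widths and all $0<x\le x_d$,
$$\mathcal A>-\tfrac12 I_c . \tag{1.3}$$
Consequently $x_d$ has exponent exactly $1/2$ for all widths.

**(iv)** At an edge, $S$ and $I$ change at most linearly in the distance to the critical point, for all regions and along every path in the stable phase. At fixed chemical potentials the exponent of $S$ is exactly $1$.

We work throughout with the classical Ryu–Takayanagi (RT) prescription. All estimates are analytic.

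## 2 The Background Geometry

### 2.1 Geometry

We set the AdS radius and $4G_N$ to one. With $u=r^2$, the planar STU metric [4] is
$$ds^2=-\frac{Z}{P^{2/3}}\,dx_0^2+P^{1/3}\Big(d\vec x^{\,2}+\frac{du^2}{4Z}\Big), \tag{2.1}$$
$$P=\prod_{i=1}^3(u+q_i)=u^3+e_1u^2+e_2u+e_3,\qquad Z=P-mu .$$
Here $q_i\ge0$, and the horizon $u_h$ is the largest zero of $Z$. The 1RCBH has $q_2=q_3=0$. In terms of $a=P^{1/6}$, a constant-time slice has metric
$$a^2d\vec x^{\,2}+\frac{da^2}{a^2F},\qquad F=\frac{P'^2Z}{9P^{7/3}}=1+O(a^{-4}), \tag{2.2}$$
where a prime means $d/du$. The function $F$ is analytic in $a^{-2}$ near the boundary.

Let a dot denote the derivative along a family of solutions, and put $\eta=\dot P/P'$, with $\dot P$ taken at fixed $u$. Holding $a$ fixed requires $\dot u=-\eta$. Hence
$$\frac{\dot F}{F}\bigg|_a=2\eta'+\frac{m\eta-u\dot m}{Z}. \tag{2.3}$$

### 2.2 Thermodynamics

With chemical potentials normalized as in [10],
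$$2\pi T=\frac{Z'(u_h)}{\sqrt{P(u_h)}},\qquad \mu_i=\frac{\sqrt{mq_i}}{u_h+q_i},\qquad s=\sqrt{mu_h}. \tag{2.4}$$
Define $\kappa_i=q_i/u_h$, $b=\sqrt{m/u_h}$ and $b_i=b(1-\kappa_i)/(1+\kappa_i)$. Then (2.4) and $Z(u_h)=0$ give
$$4\pi T=b+\sum_i b_i,\qquad b_i^2=b^2-4\mu_i^2,\qquad u_h=\frac{\prod_i(b+b_i)}{8b},\qquad q_i=\frac{4\mu_i^2u_h}{(b+b_i)^2}. \tag{2.5}$$

The stable phase is the component containing $\kappa=0$ of the set where [5, 8]
$$\Delta\equiv2-\sum_i\kappa_i+\kappa_1\kappa_2\kappa_3=\frac12\prod_i(1-\kappa_i)\Big(1+\sum_i\frac b{b_i}\Big)>0 . \tag{2.6}$$
Order the charges as $\kappa_1\ge\kappa_2\ge\kappa_3$. At $\kappa_2=1$ we have $\Delta=(1-\kappa_1)(1-\kappa_3)\le0$. The stable phase is therefore given by $\kappa_2<1$ and $\kappa_1<(2-\kappa_2-\kappa_3)/(1-\kappa_2\kappa_3)$.

The boundary of this region consists of the sheet $\Delta=0$, $\kappa_1>1>\kappa_2$, and the edge $\kappa_1=\kappa_2=1$. In the stable phase every pair satisfies $b_i+b_j>0$. Indeed, if $b_1<0$, then (2.6) gives $1/|b_1|>1/b_j$ for $j=2,3$.

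Until section 6.3 we consider a point on the sheet, in units where its horizon is at $u_h=1$. Put $k=\kappa_1\kappa_2\kappa_3$. Then $e_1=2+k$, $m=3+2k+e_2$, and
$$d\equiv\prod_i(\kappa_i-1)=4+4k-m>0 .$$
Since $\kappa_1\le2/(1+\sqrt{\kappa_2\kappa_3})$, we have $k<1$. Also $e_2\ge3k^{2/3}\ge3k$. Thus every sheet point satisfies
$$0\le k<1,\qquad 3+5k\le m<4+4k . \tag{2.7}$$
The 1RCBH is the point $k=0$, $m=3$.

Now vary $b$ at fixed $\mu_i$, and write $\sigma_i=b/b_i$. From (2.5), $4\pi\,dT/db=1+\sum_i\sigma_i$, which vanishes on the sheet and is negative on its stable side. On the sheet, $4\pi T_c=8/b$ and
$$4\pi\frac{d^2T}{db^2}=\frac1b\sum_i(\sigma_i-\sigma_i^3)=-\frac3b\prod_i(1+\sigma_i)=\frac{24}{bd}>0 .$$
The stable branch is therefore
$$b=b_c\Big(1-\frac\epsilon2\Big),\qquad \epsilon=\sqrt{\frac{8d}{3m}\,t}+O(t), \tag{2.8}$$
where $\epsilon$ is a convergent series in $\sqrt t$. The parameters of the metric are analytic in $\epsilon$ and $\mu_i$. Other paths transverse to the sheet, such as an isotherm, therefore give the same leading singularity.

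### 2.3 The Soft Mode

From now on the dot is $d/d\epsilon$ at $\epsilon=0$. Equation (2.5) gives
$$\dot u_h=1,\qquad \dot m=0,\qquad \dot s=\frac s2,\qquad \dot q_i=\frac{2\kappa_i}{1-\kappa_i}. \tag{2.9}$$
On the sheet $\sum_i(1-\kappa_i)^{-1}=1$, so $\dot e_1=-4$ and $\dot e_3=2k$. Differentiating $Z(u_h)=0$, with $Z'(1)=4$, gives $\dot e_2=-2k$. Thus $\dot P=-\Pi$, where $\Pi=4u^2+2k(u-1)$. By (2.3),
$$\varphi\equiv-\frac{\dot F}{F}\bigg|_a=\frac{2(\Pi'P'-\Pi P'')}{P'^2}+\frac{m\Pi}{P'Z}, \tag{2.10}$$
$$\Pi'P'-\Pi P''=(16+2k)u^2+(8e_2+12k)u+2k(e_2+2e_1). \tag{2.11}$$
Every term is non-negative. Hence **$\varphi>0$ everywhere outside the horizon, at every sheet point.**

We will also use $v=u-1$ and $\beta=5+k$, in terms of which
$$Z=vK,\qquad K=v^2+\beta v+4,\qquad P-m=v(K+m). \tag{2.12}$$

## 3 Holographic Entanglement Entropy

### 3.1 Set up

We cut off the geometry at a fixed large value $a=a_\Lambda$. The induced metric on the cutoff surface is then the same in all states.

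For general shapes we use the standard properties of RT surfaces. They exist, they are nested for nested regions [16], and they approach the boundary orthogonally with uniformly controlled area growth. Minimizers in converging metrics have a subsequence that converges to a minimizer. The explicit calculations for strips do not need these properties.

A bounded region $A$ with smooth boundary lies inside some strip. By nesting, its RT surface $\gamma_\epsilon$ stays a finite distance from the horizon, uniformly for small $\epsilon$. In that part of the bulk,
$$F_c/F=1+\epsilon\varphi+O(\epsilon^2a^{-4}).$$

Let $\nu$ be the length of the projection of the unit radial vector onto a surface $\gamma$, in the critical metric. Changing $F_c$ to $F$ multiplies the area element by $[1+\nu^2(F_c/F-1)]^{1/2}$. The area therefore changes by $\epsilon g[\gamma]+O(\epsilon^2)$, where
$$g[\gamma]=\frac12\int_\gamma\varphi\,\nu^2\,dA . \tag{3.1}$$
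The integral and the error term are finite as $a_\Lambda\to\infty$, because $\varphi=O(a^{-4})$ and the area grows as $a^2$.

Use each minimizer as a trial surface in the other metric. For any critical minimizer $\gamma_c$ this gives
$$\epsilon g[\gamma_\epsilon]-O(\epsilon^2)\le S(A)-S_c(A)\le\epsilon g[\gamma_c]+O(\epsilon^2).$$
Passing to convergent subsequences yields (1.1), with $g_A$ the least value of $g[\gamma_c]$. It is strictly positive, because $\varphi>0$ and $\nu\to1$ at the boundary.

### 3.2 Area and Characteristic Length

For a strip of width $l$ we quote entropies per unit transverse area. Let $Y=y^2$ be the value of $P$ at the turning point, and put $w=1/(P'\sqrt Z)$. The first integral of the minimal surface equation gives the usual Abel representation (see e.g. [17]),
$$l=y\int_Y^\infty\frac{w\,dP}{\sqrt{P-Y}},\qquad S=yl+W,\qquad W=\int_Y^{a_\Lambda^6}w\sqrt{P-Y}\,dP . \tag{3.2}$$
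It follows that $dW/dy=-l$ and $dS/dl=y$. For a function $f$ of the radius, define
$$[f](y)=y\int_Y^\infty\frac{fw\,dP}{\sqrt{P-Y}} .$$
We also introduce
$$\chi=-2\frac{d\ln(Pw)}{d\ln P}=\frac{2PP''-P'^2}{P'^2}+\frac{m(uP'-P)}{P'Z}. \tag{3.3}$$
The two numerators are built from
$$2PP''-P'^2=3u^4+4e_1u^3+6e_2u^2+12e_3u+4e_1e_3-e_2^2,\qquad uP'-P=2u^3+e_1u^2-e_3 .$$
On the stability boundary $e_2\le3$ and $e_3\le1$. Hence $\chi>0$ outside the horizon, both there and in all nearby states. In particular $w$ is decreasing.

Rescaling $P$ by $Y$ in (3.2) and differentiating gives
$$\frac{dS}{dy}=y\frac{dl}{dy}=-[\chi]<0 . \tag{3.4}$$
So $l$ decreases from $\infty$ to $0$ as $y$ increases from the horizon value $y_h$, and the turning point is unique. The competing surface that runs along the horizon has area $W(y_h)+y_hl$. This is larger than $S$, since $W(y')+y'l$ is strictly convex in $y'$ and stationary at $y'=y$.

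The same rescaling shows that $l$ and the finite part of $S$ are analytic in $y$ and $\epsilon$. By (3.4) and the implicit function theorem, $S(l)$ is a convergent series in $\epsilon$ for every $l$.

Because $W+yl$ is stationary in $y$, the linear coefficient $g(l)$ equals $\dot W$ at fixed $y$. Since $w\propto P^{-7/6}F^{-1/2}$, we obtain
$$g(l)=\frac12\int_Y^\infty\varphi\,w\sqrt{P-Y}\,dP,\qquad \frac{dg}{dy}=-\frac12[\varphi]. \tag{3.5}$$
Thus $g$ is positive and strictly increasing in $l$. This completes the proof of (i).

A cutoff at fixed $r$ would add the state-dependent constant $e_1/3$ to $S$, replacing $g$ by $g-4/3$. This accounts for the reversed order of the two branches at small widths seen in [9]. The constant cancels in the mutual information.

## 4 Entanglement Entropy and Thermal Limits

We need the two limits of $g(l)$ to decide whether $\mathcal A$ has a zero.

### 4.1 Low Temperature Case

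At large $P$, both $P^{7/6}w$ and $P^{2/3}\varphi$ are analytic in $P^{-1/3}$. Their limits are $1/3$ and $4(8+k)/9$. Equations (3.2) and (3.5) then show that $g$ is analytic in $l^2$ near zero, with
$$g=g_2l^2+O(l^4),\qquad g_2=\frac{2(8+k)}{27a_1^2}B\big(\tfrac13,\tfrac32\big)>0,\qquad a_1=\tfrac13B\big(\tfrac23,\tfrac12\big). \tag{4.1}$$
Here $B$ is the Euler beta function.

### 4.2 High Temperature Case

As $y\to y_h=\sqrt m$, the width grows only logarithmically, so $(y-y_h)l\to0$. Hence $S-y_hl$ tends to
$$W(y_h)=a_\Lambda^2-u_h-\frac{e_1}3+\int_0^\infty(\omega-1)\,dv,\qquad \omega=\sqrt{1+\frac mK}. \tag{4.2}$$
This holds away from criticality too, with $v=u-u_h$ and $K=v^2+(3u_h+e_1)v+Z'(u_h)$. By (2.9), $\dot K=2-v$ at fixed $v$.

To find the limit of $g$, differentiate $W=\int\sqrt{(P-Y)/Z}\,dv$ at fixed $Y-P(u_h)$. On the one hand, the result is $g-ml/(2y)$. On the other hand, the differentiated integrand is
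$$\tfrac12v(2-v)\big[(P-Y)^{-1/2}Z^{-1/2}-(P-Y)^{1/2}Z^{-3/2}\big].$$
It is $O(v^{-3})$ at infinity. It is uniformly bounded except for an integrable singularity at the turning point, whose contribution vanishes as $Y\to m$. The limit may therefore be taken under the integral, giving the derivative of (4.2):
$$g(l)=\frac{\sqrt m}2\,l+g_0+o(1),\qquad g_0=\frac13-\int_0^\infty\frac{m(2-v)}{2\omega K^2}\,dv . \tag{4.3}$$
Drop the range $v>2$ and use $m<8$, $\omega>1$ and $K\ge4+5v$. This gives
$$g_0>\frac13-\int_0^2\frac{8\,dv}{(4+5v)^2}=\frac1{21}>0 . \tag{4.4}$$

## 5 Holographic Mutual Information

Take $l_1\le l_2$ and write $L=l_1+l_2+x$. Comparing the connected and disconnected surfaces gives [2, 3]
$$I=\max(J,0),\qquad J=S(l_1)+S(l_2)-S(x)-S(L). \tag{5.1}$$
Denote the four turning-point parameters by $y_1,y_2,y_x,y_L$. Then $\partial_xJ=-(y_x+y_L)<0$. Moreover $J\to+\infty$ as $x\to0$, and $J<0$ at $x=l_1$. So $J$ has a single zero $x_d$, and $x_d<l_1$.

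By section 3.2, $J=J_c-\mathcal A\epsilon+\cdots$ is a convergent series, with
$$\mathcal A=g(L)+g(x)-g(l_1)-g(l_2). \tag{5.2}$$
Since $g$ is strictly increasing, **$\mathcal A$ is strictly increasing in $x$.**

By (4.1), $g$ is strictly convex near zero and $g(0)=0$. If $l_1+l_2$ is small, then $\mathcal A>0$ already at $x=0$, and hence at every $x$. To leading order in the low temperature limit,
$$\mathcal A\simeq2g_2(l_1+x)(l_2+x).$$
For wide strips, (4.3) gives instead
$$\lim_{l_1,l_2\to\infty}\mathcal A=g(x)+\frac{\sqrt m}2\,x-g_0 . \tag{5.3}$$
By (4.4), $\mathcal A$ is negative at small $x$ once both widths are large enough.

## 6 Mutual Information Near The Critical Point

### 6.1 A Bound on the Amplitude

We now prove (1.3). All quantities in this subsection refer to the critical geometry. Put $\psi=\varphi-\chi$. We use three facts, which are proved in the appendices for the full range (2.7).

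**(a)** For each $\theta\in(0,1]$ there is a value $P_\theta$ such that $\varphi-\theta\chi$ is positive and decreasing for $m<P<P_\theta$, and negative for $P>P_\theta$.

**(b)** We have $\psi<0$ for $v>2/3$, and $\int_0^2\psi\,\omega\,dv<0$.

**(c)** If $J\ge0$, the turning point of the strip of width $x$ lies at $v>2$.

First we transfer (a) to $[\varphi-\theta\chi](y)$. This function is negative for $Y\ge P_\theta$. For $Y<P_\theta$, divide it by $y$ and split the integral at $P_\theta$.

The positive part decreases with $Y$, as one sees by shifting $P\to P+Y$ and using that $(\varphi-\theta\chi)_+w$ is decreasing. The negative part grows in magnitude with $Y$, because $(P-Y)^{-1/2}$ does. Hence $[\varphi-\theta\chi]$ changes sign at most once, and only from positive to negative.

Suppose $J\ge0$. Then $y_L<y_2\le y_1<y_x$. Equations (3.4) and (3.5) give, for any $\theta$,
$$2\mathcal A+\theta J=\int_{y_L}^{y_2}[\varphi-\theta\chi]\,dy-\int_{y_1}^{y_x}[\varphi-\theta\chi]\,dy . \tag{6.1}$$
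There are two cases.

*Case $[\psi](y_1)\le0$.* Choose $\theta=[\varphi](y_1)/[\chi](y_1)$, which lies in $(0,1]$. The integrand then vanishes at $y_1$. It is positive in the first integral and negative in the second. Therefore $2\mathcal A>-\theta J\ge-J$.

*Case $[\psi](y_1)>0$.* Choose $\theta=1$. Now $[\psi]>0$ on $(y_h,y_1]$, so
$$2\mathcal A+J>-\int_{y_h}^{y_x}[\psi]\,dy=-\int_0^\infty\psi\,\frac{\sqrt{P-m}-\sqrt{(P-y_x^2)_+}}{\sqrt Z}\,dv .$$
The fraction is positive, and by (c) it equals $\omega$ on $0<v<2$. By (b), the last expression exceeds $-\int_0^2\psi\omega\,dv$, which is positive.

In both cases $2\mathcal A+J>0$. This proves (1.3).

### 6.2 Critical Exponents on the Sheets

At $x=x_d$ the bound gives $\mathcal A>0$. Solving $J=0$ by the implicit function theorem, we find
$$x_d=x_{d,c}-\frac{\mathcal A}{y_x+y_L}\,\epsilon+O(t), \tag{6.2}$$
with a strictly nonzero coefficient. For all widths, the disentangling distance therefore rises to its critical value with infinite slope. This proves (iii).

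The bound also has a direct meaning inside the connected phase. By (2.9),
$$\frac Is=\frac1{s_c}\Big[I_c-\big(\mathcal A+\tfrac12I_c\big)\epsilon+O(t)\Big],$$
so $I/s$ increases toward the critical point for every two-strip configuration.

For wide strips, $\mathcal A$ is negative at small $x$, positive at $x_d$, and strictly increasing. It thus has exactly one zero $x_0\in(0,x_d)$, which completes the proof of (ii).

Whenever $\mathcal A\neq0$, we have $|I-I_c|\sim t^{1/2}$ and $|dI/dT|\sim t^{-1/2}$. These are the exponents $\delta=2$ and $\gamma=1/2$ of [10], now obtained at arbitrary widths and charges. At $x=x_0$, however, $I-I_c=O(t)$ and the slope is bounded. The divergent slope has opposite signs on the two sides of $x_0$.

For the 1RCBH, with $\lambda=(\mu/T)/(\pi/\sqrt2)$, the ingredients reduce to
$$\epsilon=\frac23\sqrt{1-\lambda^2}+O(1-\lambda),\qquad \varphi=\frac{32}{(3u+4)^2}+\frac{12}{(3u+4)(u-1)(u+3)} .$$

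We have held the boundary lengths fixed while varying $T$ or $\mu$. References [10, 13] instead hold lengths fixed in units of the horizon position. By (2.9), that convention changes $Tl$ at order $\sqrt t$ and so defines a different amplitude. The zero at $x_0$ refers to fixed physical regions, and it does not conflict with their formulas or plots.

### 6.3 Critical Exponents on the Edges

Consider a stable state near the edge point $\kappa=(1,1,k)$, $0\le k\le1$. Let $\varrho$ be the distance of $(T,\mu_i)$ from the critical values. At the edge $b_c=2\mu_1=2\mu_2$. Since always $b\ge2\mu_1$, we have $b-b_c\ge-O(\varrho)$.

If $k<1$, then $b_3$ is smooth and increasing in $b$. Equation (2.5) then gives
$$C\,(b-b_c)+(b_1+b_2)=O(\varrho),$$
where $C$ is bounded and at least $1$. Stability requires $b_1+b_2>0$. Hence $b-b_c$ and $b_1+b_2$ are both $O(\varrho)$. So are $b_1^2$ and $b_2^2$, by (2.5), and therefore so is $b_1b_2$.

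If $k=1$, the same argument shows that $b-b_c$ and $\sum_ib_i$ are $O(\varrho)$. All three sums $b_i+b_j$ are positive, so each $b_i$ is $O(\varrho)$.

The metric depends only on symmetric functions of the charges. In both cases $m$ and the $e_j$ therefore change by $O(\varrho)$. The comparison of areas in section 3.1 gives
$$S(A)-S_c(A)=O(\varrho),\qquad I(A:B)-I_c(A:B)=O(\varrho) \tag{6.3}$$
for arbitrary regions, although the thermodynamic Hessian degenerates at the edge.

The linear order is attained. Raise $T$ at fixed $\mu_i$, and let the dot now denote the derivative with respect to $b_1/b$, which is linear in $t$ to leading order. For $k<1$, equation (2.5) gives
$$\dot q_1=\dot q_2=0,\qquad \dot q_3=2k,\qquad \dot m=2m,\qquad \eta=\frac{2k(u+1)}{3u+1+2k}.$$
For $k=1$ it gives $\dot m=3m$ and $\eta=1$. In both cases $\eta'\le0$ and $m\eta<u\dot m$, so $\dot F<0$ by (2.3).

Section 3 then applies with $-\dot F/F$ in place of $\varphi$. Every $S(A)$ has a strictly positive linear coefficient in $t$. For two strips the linear coefficient of $I$ is strictly monotonic in $x$, so it vanishes for at most one separation. This proves (iv), and it explains the observation of [9] for two equal charges.

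**Summary.** On the sheets of the stability boundary, the soft mode changes the radial metric with a single sign. This gives exponent $1/2$ for the entanglement entropy of every region. The mutual information of two strips inherits this exponent except on one nodal surface in $(l_1,l_2,x)$, and the disentangling distance inherits it always. On the edges there is no square-root singularity. For general shapes on a sheet, (1.1) gives the mutual information amplitude $g_{A\cup B}-g_A-g_B$; we have not determined its sign.

## A Mathematical Relations

Here we prove (a) and (b). We use $5\le\beta<6$ and $3\le m<8$ throughout. Write $p=P'=3v^2+2\beta v+m+4$. Equations (2.10) and (3.3) give
$$\varphi=\frac{N}{p^2Z},\qquad \psi=-\frac{E}{p^2K},\qquad \frac\chi\varphi=1+\frac{vE}{N},$$
where
$$N=2vK\big[(2\beta+6)v^2+8(m+1)v+2(\beta m-m-4)\big]+mp\,\big[4v^2+2(\beta-1)v+4\big],$$
$$E=3v^6+7\beta v^5+E_4v^4+E_3v^3+E_2v^2-E_1v-E_0 .$$
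The coefficients of $E$ are
$$\begin{aligned}
E_4&=12m+4\beta^2-4\beta+24, & E_3&=(13\beta-7)m-4\beta^2+28\beta-16,\\
E_2&=m^2+(2\beta^2-6\beta+34)m-32\beta+48, & E_1&=m^2+(20-4\beta)m+64,\\
E_0&=2m(m+4).
\end{aligned}$$
All the $E_j$ are positive, as are all coefficients $N_j$ of $N$. By Descartes' rule, $E$ has a single positive zero $v_0$.

### A.1 An Upper Bound on $\psi$

We claim that
$$\psi\le\Psi\equiv\frac{2-3v}{3(2+3v)} . \tag{A.1}$$
This is equivalent to $G\equiv(2-3v)p^2K+3(2+3v)E\ge0$. We list the coefficients of $G$, with lower bounds that follow from (2.7):
$$\begin{aligned}
G_6&=36,\\
G_5&=90m-24-72k-12k^2>0,\\
G_4&=(456+87k)m-1060-736k-160k^2-12k^3\ge308,\\
G_3&=6m^2+(538+104k+6k^2)m-1720-544k+8k^3\ge6m^2+429m-1393,\\
G_2&=-(16+3k)m^2+(228+128k+20k^2)m-624+208k+64k^2\ge164m-624,\\
G_1&=(2k-26)m^2+72(1+k)m+224+160k\ge(8-m)\big(8+6m-\tfrac12m^2\big),\\
G_0&=4(8-m)(m+4).
\end{aligned}$$
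For $m\ge4$ all of them are non-negative. For $3\le m\le4$,
$$G\ge128+86v-132v^2-52v^3+308v^4>0 ,$$
because $132v^2\le128+35v^4$ and $v^3\le v+v^4$. This proves (A.1). In particular $v_0\le2/3$, and $\psi<0$ for $v>2/3$.

The function $\omega$ is decreasing, and $\omega(0)^2/\omega(2)^2\le(1+m/4)/(1+m/20)<15/7$. Hence $\omega(0)<\frac32\omega(2)$. Splitting the integral at $v=2/3$, we obtain
$$\int_0^2\psi\omega\,dv\le\int_0^2\Psi\omega\,dv\le\frac49\Big[\omega(0)\big(\ln2-\tfrac12\big)-\omega(2)(1-\ln2)\Big]<0 .$$
The last step uses $\ln2<0.7$. This proves (b).

### A.2 Monotonicity

*The function $\varphi$ is decreasing.* The polynomial (2.11) has logarithmic derivative at most $2/u$. Also $p'/p>1/u$, because $up'-p=3u^2-e_2>0$. So the first term of (2.10) decreases. The second term decreases because $\Pi'/\Pi\le5/(2u)$, while $p'/p+Z'/Z>3/u$.

*The function $\psi$ is decreasing on $[0,v_0]$.* On $[0,v_0)$ the polynomial $-E$ is positive and concave. Its logarithmic derivative is therefore at most
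$$\frac{E_1}{E_0}\le\frac{m^2+64}{2m(m+4)}<2 .$$
The concave quadratics $3p'-2p$ and $3K'-2K$ are positive at $v=0$ and at $v=1$, by (2.7). Hence $p^2K$ has logarithmic derivative greater than $2$ on $[0,1]$. The claim follows, since $v_0<1$.

*The ratio $\chi/\varphi$ is increasing for $v\ge v_0$.* The three leading coefficients of $N$ are
$$N_5=4\beta+12,\qquad N_4=28m+4\beta^2+12\beta+16,\qquad N_3=(34\beta-10)m+32\beta+32 .$$
Clearly $E_4>2N_5$. Furthermore,
$$\begin{aligned}
2N_4-E_3&=(63-13\beta)m+12\beta^2-4\beta+48\ge-120+328>0,\\
2E_3-N_4&=(26\beta-42)m-12\beta^2+44\beta-48\ge264-216>0,\\
N_3-2E_2&=(46\beta-4\beta^2-78-2m)m+96\beta-64>0 .
\end{aligned}$$
It follows that $E_2/N_3<E_3/N_4<E_4/N_5$.

Let $E_+=E+E_1v+E_0$. The ratios of corresponding coefficients of $vE_+$ and $N$ are then non-decreasing with the degree. This makes $vE_+/N$ increasing, as one sees by pairing terms in the numerator of its derivative. The ratio $E/E_+$ is also increasing, and it is non-negative for $v\ge v_0$. Thus $\chi/\varphi=1+vE/N$ increases from $1$ to $\infty$ on this range.

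To conclude, for $v\le v_0$ write $\varphi-\theta\chi=\theta\psi+(1-\theta)\varphi$. For $v\ge v_0$ write it as $\varphi\,(1-\theta\chi/\varphi)$. The three monotonicity statements now give (a).

## B Turning Point in the Connected Phase

Here we prove (c). Since $\partial J/\partial l_i=y_i-y_L>0$, the function $J$ is bounded by its limit for infinitely wide strips. With $y=y_x$, this limit is
$$J_\infty=W(y_h)-W(y)-(y+y_h)\,x .$$
It is decreasing in $x$. It therefore suffices to show that $J_\infty<0$ when the turning point is at $v=2$, where $Y=36+4k+3m$. At that point (3.2) gives
$$-J_\infty=-\int_0^2\omega\,dv+\int_2^\infty\frac{H(P-Y)}{\sqrt Z}\,dv,\qquad H(Q)=\frac{Y+\sqrt{mY}}{\sqrt Q}+\sqrt Q-\sqrt{Q+Y-m}.$$
The function $H$ is positive and decreasing. This follows from the two inequalities
$$\sqrt{Q+Y-m}-\sqrt Q\le\frac{Y}{2\sqrt Q},\qquad \frac1{\sqrt Q}-\frac1{\sqrt{Q+Y-m}}\le\frac{Y}{2Q^{3/2}} .$$

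Put $z=u+e_1/3$, and let $c=(11+k)/3$ be its value at $v=2$. The inequalities between symmetric means give $Z<P\le z^3$ and $P'\le3z^2$. Hence $Y\le c^3$ and $P-Y\le z^3-c^3$. Therefore
$$\int_2^\infty\frac{H}{\sqrt Z}\,dv\ge\int_c^\infty\frac{dz}{z^{3/2}}\Big[\frac{Y+\sqrt{mY}}{\sqrt{z^3-c^3}}+\sqrt{z^3-c^3}-z^{3/2}\Big]=\frac{a_1(Y+\sqrt{mY})}{c^2}-\Big(\frac{3a_1}2-1\Big)c .$$
The constant $a_1=2\sqrt\pi\,\Gamma(\frac23)/\Gamma(\frac16)$ of (4.1) lies between $0.86$ and $0.863$.

Next, $\omega\le1+m/[2(v+1)(v+4)]$ gives $\int_0^2\omega\,dv\le2+\frac16m\ln2$. Combining the two estimates,
$$-J_\infty>0.86\,\frac{Y+\sqrt{mY}}{c^2}-0.295\,c-2-0.116\,m . \tag{B.1}$$
The right side increases with $m$, since $c\le4$. We may therefore set $m=3+5k$, so that $Y=45+19k$.

On $0\le k\le1$, concavity or convexity together with the endpoint values gives
$$\sqrt{mY}\ge11.6+11k,\qquad c^2\le13.5+2.5k,\qquad \frac{56.6+30k}{13.5+2.5k}\ge4.19+1.22k .$$
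The first term in (B.1) thus exceeds $3.6+k$. The subtracted terms total less than $3.44+0.68k$. Hence $J_\infty<0$, which proves (c).

## References

[1] S. Ryu and T. Takayanagi, "Holographic derivation of entanglement entropy from AdS/CFT," Phys. Rev. Lett. **96**, 181602 (2006).

[2] M. Headrick, "Entanglement Rényi entropies in holographic theories," Phys. Rev. D **82**, 126010 (2010).

[3] W. Fischler, A. Kundu and S. Kundu, "Holographic mutual information at finite temperature," Phys. Rev. D **87**, 126012 (2013).

[4] K. Behrndt, M. Cvetič and W. A. Sabra, "Non-extreme black holes of five-dimensional $N=2$ AdS supergravity," Nucl. Phys. B **553**, 317 (1999).

[5] M. Cvetič and S. S. Gubser, "Thermodynamic stability and phases of general spinning branes," JHEP **07**, 010 (1999).

[6] R.-G. Cai and K.-S. Soh, "Critical behavior in the rotating D-branes," Mod. Phys. Lett. A **14**, 1895 (1999).

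[7] S. Jain, S. Mukherji and S. Mukhopadhyay, "Notes on R-charged black holes near criticality and gauge theory," arXiv:0906.5134.

[8] L. Gladden, V. Ivo, P. Kovtun and A. O. Starinets, "Instability in $\mathcal N=4$ supersymmetric Yang-Mills theory at finite density," arXiv:2412.12353.

[9] X. Wu, "Holographic entanglement entropy and thermodynamic instability of planar R-charged black holes," arXiv:1401.2701.

[10] H. Ebrahim and G.-M. Nafisi, "Holographic mutual information and critical exponents of the strongly coupled plasma," arXiv:2002.09993.

[11] B. Amrahi, M. Ali-Akbari and M. Asadi, "Holographic entanglement of purification near a critical point," arXiv:2004.02856.

[12] D. Karan and S. Pant, "Entanglement and chaos near critical point in strongly coupled gauge theory," arXiv:2308.00018.

[13] G. de Oliveira, R. F. Costa, L. C. Céleri and R. Rougemont, "Mutual information and holographic entanglement entropy for strongly-coupled R-charged plasmas," arXiv:2505.09903.

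[14] P. Liu, C. Niu, Z.-J. Shi and C.-Y. Zhang, "Entanglement wedge minimum cross-section in holographic massive gravity theory," arXiv:2104.08070.

[15] N. Jokela, H. Ruotsalainen and J. G. Subils, "Limitations of entanglement entropy in detecting thermal phase transitions," arXiv:2310.11205.

[16] M. Headrick, "General properties of holographic entanglement entropy," JHEP **03**, 085 (2014).

[17] S. Bilson, "Extracting spacetimes using the AdS/CFT conjecture: Part II," arXiv:1012.1812.
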